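\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Optimal moments for quasilinear SPDEs in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tails of the H\"older semi-norms of $\nabla u$, where $\partial_tu-\nabla\cdot A(\nabla u)=\xi$ and the noise is white in time and trace class in space. We show that they are governed by the regularity exponent of the \emph{elliptic} equation $\nabla\cdot A(\nabla h)=0$. Below this exponent the tails are Gaussian under ellipticity alone; for $d=1$ this covers the whole range. For $d\ge2$ Gaussian tails fail above it, even for smooth $A$. For $d=2$ and ellipticity constant $\kappa$, the optimal stretched exponential moment of the $\alpha$-H\"older semi-norm has exponent $2\min\{1,\frac{3}{(2\kappa+1)\alpha}\}$, and this exponent is attained.
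\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{align}\label{spde}
\partial_tu-\nabla\cdot A(\nabla u)=\xi\quad\text{on }\R\times\T^d,\qquad u_{|t\le0}=0,
\end{align}
where $\T^d=\R^d/\Z^d$. The noise $\xi$ is centred Gaussian, supported in $t\in[0,1]$, white in time and stationary in space. The Fourier coefficients of its spatial covariance $K$ satisfy
\begin{align}\label{cov}
\hat K(k)\le(1+|k|^2)^{-\frac s2},\qquad H:=\tfrac{s-d}{2}>0.
\end{align}
We measure the ellipticity of $A\colon\R^d\to\R^d$ by a constant $\kappa\ge1$ such that for all $p,q$
\begin{align}\label{ell}
|p-q|^2+|A(p)-A(q)|^2\le(\kappa+\kappa^{-1})\,(p-q)\cdot(A(p)-A(q)).
\end{align}
Such a $\kappa$ exists whenever $A$ is Lipschitz and strongly monotone. If $DA$ is symmetric, \eqref{ell} says that its eigenvalues lie in $[\kappa^{-1},\kappa]$.

\medskip

Monotone operator theory provides a unique solution of \eqref{spde}, see \cite{PR}. Let $v$ be the solution for $A=\id$. Its parabolic H\"older semi-norm $[\nabla v]_\alpha$ has Gaussian moments for $\alpha<\min\{H,1\}$. Otto and Weber \cite[Theorem 1]{OW} proved that in the same range, and for Lipschitz continuous $DA$,
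\begin{align}\label{ow}
\Big\langle\exp\Big(\frac1C\big([\nabla u]_\alpha+[u-v]_{1+\alpha}\big)^{2\min\{1,\frac{\alpha_0}{\alpha}\}}\Big)\Big\rangle<\infty.
\end{align}
Here $\langle\cdot\rangle$ is the expectation, and $\alpha_0$ is any number below the De Giorgi--Nash exponent for linear parabolic equations with measurable coefficients. One would like \eqref{ow} to hold with exponent $2$ and with no hypothesis on $DA$. We prove this for $d=1$, disprove it for every $d\ge2$, and find the exact substitute for $d=2$.

\medskip

Call $h$ \emph{$A$-harmonic} if $\nabla\cdot A(\nabla h)=0$ weakly, and write $E(F;D)=\inf_c(\fint_D|F-c|^2)^{1/2}$. Let $\beta(A)$ be the supremum of those $\beta\le1$ for which there is a constant $C$ with
\begin{align}\label{decay}
E(\nabla h;B_\theta)\le C\theta^\beta E(\nabla h;B_1)
\end{align}
for all $\theta\in(0,1]$ and all $A$-harmonic $h\in H^1(B_1)$. We record three facts.
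\begin{itemize}
\item $\beta(A)>\alpha_0$, because the derivatives of $h$ are stationary solutions of linear parabolic equations.
\item $\beta(A)=1$ if $d=1$, because $h$ is then affine.
\item If $d=2$, a theorem of Huang and Zhu \cite{HZ} gives
\[
\beta(A)\ge\beta_\kappa:=\frac{3}{2\kappa+1}.
\]
\end{itemize}

\begin{theorem}\label{T1}
Assume \eqref{cov} and \eqref{ell}, and let $0<\alpha<\min\{H,1\}$. Suppose that
\[
0<\beta<\beta(A),\qquad\text{or}\qquad d=2\ \text{ and }\ \beta=\beta_\kappa.
\]
If $\alpha>\beta$, assume also that $DA$ is uniformly continuous. Then the unique solution of \eqref{spde} satisfies, for some $C<\infty$,
\begin{align}\label{main}
\Big\langle\exp\Big(\frac1C\big([\nabla u]_\alpha+[u-v]_{1+\alpha}\big)^{2\min\{1,\frac{\beta}{\alpha}\}}\Big)\Big\rangle<\infty.
\end{align}
If $DA$ is only continuous, both semi-norms are still almost surely finite.
\end{theorem}

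In particular, for $d=1$ we get Gaussian moments for all $\alpha<\min\{H,1\}$ and every increasing bi-Lipschitz $A$. The example $A=\id$ shows that the exponent $2$ cannot be exceeded. Our second result shows that the loss for large $\alpha$ is real. Let $\beta_*=\beta_*(d,\kappa)$ be the infimum of $\beta(A)$ over all $A$ satisfying \eqref{ell}. De Giorgi's theorem gives $\beta_*>0$, and Lemma~\ref{L6} below gives $\beta_*\le\beta_\kappa$ for $d\ge2$.

\begin{theorem}\label{T2}
Let $d\ge2$, $\kappa>1$ and $0<\alpha<H<1$. In addition to \eqref{cov}, assume $\hat K(k)\ge c(1+|k|^2)^{-s/2}$ for some $c>0$. In each of the following cases there is an $A$ satisfying \eqref{ell} with the stated properties.
\begin{enumerate}
\item[a)] If $\alpha>\beta_\kappa$: $A$ is smooth, $DA$ is Lipschitz, and for all large $M$
\[
\Prob\big([\nabla u]_\alpha\ge M\big)\ge\exp\big(-CM^{2\beta_\kappa/\alpha}\big).
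\]
\item[b)] If $\alpha>\beta_\kappa$: $A$ is smooth outside a subspace of codimension two, and $\Prob([\nabla u]_\alpha\ge M)\ge M^{-C}$ for all large $M$.
\item[c)] If $\alpha>\beta_*$: $A$ is smooth, $DA$ is Lipschitz, and $\langle\exp([\nabla u]_\alpha^\gamma)\rangle=\infty$ for all $\gamma>\frac{2H}{H+\alpha-\beta_*}$, hence for some $\gamma<2$.
\end{enumerate}
\end{theorem}

For $d=2$, part a) matches \eqref{main} up to the value of the constant. By part b), the continuity hypothesis on $DA$ cannot be dropped, even if one only asks for all polynomial moments. By part c), in every dimension $\beta_*$ is the exact threshold for Gaussian moments in the class \eqref{ell}.

Two questions are not settled here. For $d\ge3$ we do not know the value of $\beta_*$, nor whether the exponent $2\beta_*/\alpha$ is optimal above the threshold. (For linear equations in these dimensions, the De Giorgi exponent can be exponentially small in $\kappa$ \cite{Gue}.) We also do not know whether the semi-norm in b) is infinite with positive probability.

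\medskip

We take from \cite{OW}, and from its one-dimensional precursor \cite{OW15}, the strategy of proving a linear bound in a weak H\"older norm and then upgrading it. A related decomposition appears in \cite{DDH}, and Kunick \cite{Kun} refined \cite{OW} to a first order expansion of $\nabla u$. Instead of linearising, we compare $u$ with solutions of the nonlinear elliptic equation. Bounding the time derivative in order to work on time slices is a classical device, see \cite{NS} and, for the $p$-Laplacian, \cite{LLYZ}.

The planar exponent $\beta_\kappa$ was conjectured by Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite{ACFJK}. They found the homogeneous solution which we smooth out in Lemma~\ref{L6}, and they proved a planar elliptic analogue of Lemma~\ref{L2}. The quadratic form and the flux argument in the proof of Lemma~\ref{L3} are due to Huang and Zhu \cite{HZ}. What we add there is that the flux survives perturbations of the equation, which gives the endpoint in Theorem~\ref{T1}.

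For the lower bounds we steer the solution towards a deterministic profile. Removing a feedback by Girsanov's theorem is familiar from asymptotic coupling \cite{Hai}, and our feedback is of the type used in data assimilation \cite{AOT}. It acts on a shrinking ball, so that cancelling the noise down to scale $r$ costs only $\log\frac1r$.

\section{Setting}

Functions on $\T^d$ are identified with periodic functions. For $z=(t,x)$ let $P_r(z)=(t-r^2,t)\times B_r(x)$, and let $P_r=P_r(0)$. The semi-norm $[\cdot]_\alpha$ is taken over $\R\times\R^d$ with respect to the distance $\varrho(z,z')=|t-t'|^{1/2}+|x-x'|$, and
\[
[w]_{1+\alpha}=[\nabla w]_\alpha+\sup_{t\ne t',\,x}\frac{|w(t,x)-w(t',x)|}{|t-t'|^{(1+\alpha)/2}}.
\]
We write $\|F\|_D=(\fint_D|F|^2)^{1/2}$ for the \emph{averaged} $L^2$ norm. Implicit constants may depend on $d$, $\kappa$, the exponents, the constant in \eqref{decay} and the covariance $K$.

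\medskip

Condition \eqref{ell} is equivalent to each of the following:
\begin{gather}
A-\tfrac{\kappa+\kappa^{-1}}2\id\ \text{ is Lipschitz with constant }\ \tfrac{\kappa-\kappa^{-1}}2,\label{ell1}\\
|(\id-A)(p)-(\id-A)(q)|\le\nu|(\id+A)(p)-(\id+A)(q)|,\quad\nu:=\tfrac{\kappa-1}{\kappa+1}.\label{ell2}
\end{gather}
It is preserved by mollification and by the substitutions $A\mapsto(A(p_0+m\,\cdot)-A(p_0))/m$. By \eqref{ell1} we can write $A(p)-A(q)=a(p-q)$ with a measurable matrix $a=a(p,q)$ such that $|a|\le\kappa$ and $e\cdot ae\ge\kappa^{-1}|e|^2$. Hence differences of solutions solve linear equations, to which Caccioppoli's inequality and local boundedness apply \cite{Lie}. We call $h$ \emph{$A$-caloric} if $\partial_th=\nabla\cdot A(\nabla h)$ weakly.

For $d=2$ identify $\R^2$ with $\mathbb C$, and let $\partial,\bar\partial$ be the Wirtinger derivatives. An $A$-harmonic $h$ on a disc is the real part of an $f\in H^2_{loc}$ with $\nabla\operatorname{Im}f=iA(\nabla h)$, that is,
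\begin{align}\label{conj}
2\bar\partial f=\nabla h-A(\nabla h),\qquad2\overline{\partial f}=\nabla h+A(\nabla h).
\end{align}
By \eqref{ell2} and difference quotients, almost everywhere
\begin{align}\label{dir}
|\partial_e\bar\partial f|\le\nu|\partial_e\partial f|\quad\text{for all directions }e.
\end{align}
The result we use from \cite[Theorem 1.2]{HZ} states that \eqref{dir} implies
\[
\int_{B_r}|\nabla^2f|^2\le C(\kappa)\Big(\frac rR\Big)^{2\beta_\kappa}\int_{B_{2R}}|\nabla^2f|^2\qquad(r\le R)
\]
on interior discs. Together with the inequalities of Poincar\'e and Caccioppoli, this gives \eqref{decay} with $\beta=\beta_\kappa$ and $C=C(\kappa)$.

\medskip

Lemmas~\ref{L1}--\ref{L4} are deterministic. In them $v$ is any continuous periodic function which vanishes for $t\le0$ and has $[\nabla v]_\alpha<\infty$ for some $\alpha\in(0,1)$. Since $\nabla v(t,\cdot)$ has mean zero, $\sup|\nabla v|+[\nabla v]_\beta\lesssim[\nabla v]_\alpha$ for $\beta\le\alpha$. Equation \eqref{spde} means that $w=u-v$ solves
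\begin{align}\label{weq}
\partial_tw=\nabla\cdot\big(A(\nabla w+\nabla v)-\nabla v\big),\qquad w_{|t\le0}=0.
\end{align}
By monotonicity, \eqref{weq} has a unique solution in $C_tL^2_x\cap L^2_{t,loc}H^1_x$. It has spatial mean zero. Testing with $w$ and using Poincar\'e's inequality therefore gives
\begin{align}\label{energy}
\sup_z\|\nabla w\|_{P_1(z)}\lesssim[\nabla v]_\alpha.
\end{align}

Given a base point $z$, we set $\tilde w=w+\nabla v(z)\cdot x$. Then
\begin{align}\label{local}
\partial_t\tilde w=\nabla\cdot(A(\nabla\tilde w)+g),\qquad|g|\lesssim[\nabla v]_\alpha r^\alpha\ \text{ on }P_r(z),
\end{align}
where $g=A(\nabla w+\nabla v)-A(\nabla\tilde w)-(\nabla v-\nabla v(z))$. The $A$-caloric function $h$ which agrees with $\tilde w$ on the parabolic boundary of $P_r(z)$ satisfies, by testing with the difference,
\begin{align}\label{replace}
\|\nabla h-\nabla\tilde w\|_{P_r(z)}\le\kappa\|g\|_{P_r(z)}.
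\end{align}

We use two standard facts about $e(r)=E(F;P_r(z))$. First, if for a fixed $\theta\in(0,1)$
\begin{align}\label{iter}
e(\theta r)\le\tfrac12\theta^\beta e(r)+Br^\beta\qquad\text{for all }r\le R,
\end{align}
then $e(r)\le C(d,\theta,\beta)(R^{-\beta}e(R)+B)r^\beta$ for $r\le R$. Second, if $e(r)\le Nr^\beta$ and $\|F\|_{P_1(z)}\le N$ for all $z$ and all $r\le1$, then $[F]_\beta\lesssim N$ (Campanato's criterion).

\begin{lemma}\label{L1}
Let $h$ be $A$-caloric in $P_1$. For every $r\le\frac14$ there is a time-independent $A$-harmonic function $h_r$ on $B_r$ with
\begin{align}\label{freeze}
\|\nabla h-\nabla h_r\|_{P_r}\lesssim rE(\nabla h;P_1).
\end{align}
Moreover, $E(\nabla h;P_\theta)\lesssim\theta^\beta E(\nabla h;P_1)$ for $\beta<\beta(A)$ and $\theta\le1$.
\end{lemma}

\begin{lemma}\label{L2}
If $0<\beta<\beta(A)$, then $[\nabla w]_\beta\lesssim[\nabla v]_\beta$.
\end{lemma}

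\begin{lemma}\label{L3}
If $d=2$ and $\beta_\kappa<\alpha<1$, then $[\nabla w]_{\beta_\kappa}\lesssim[\nabla v]_\alpha$.
\end{lemma}

\begin{lemma}\label{L4}
Let $0<\beta<\alpha<1$ and $[\nabla w]_\beta+[\nabla v]_\alpha\le N$. There is $\eps=\eps(d,\kappa,\alpha)>0$ with the following property. If $A\in C^1$ and $|DA(p)-DA(q)|\le\eps$ whenever $|p|,|q|\le dN$ and $|p-q|\le\delta$, then
\[
[\nabla w]_\alpha\lesssim N(1+N/\delta)^{\frac\alpha\beta-1}.
\]
\end{lemma}

The next lemma is the probabilistic ingredient of Theorem~\ref{T2}, and the last one supplies the profiles to which it is applied.

\begin{lemma}\label{L5}
Let the noise be as in Theorem~\ref{T2}. There are constants $\ell_0>0$ and $C$, depending only on $d,\kappa,K$, with the following property. Let $A$ satisfy \eqref{ell}, let $r\le\ell_0$ and $N\ge1$, and let $U\in H^1(B_{1/2})$ satisfy
\[
\nabla\cdot(A(\nabla U)+G)=0,\qquad\|\nabla U\|_{B_{1/2}}\le N,\qquad|G|\le Nr^H.
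\]
Then, with $z_0=(\ell_0^2,0)$,
\[
\Prob\big(\|\nabla u-\nabla U\|_{P_r(z_0)}\le CNr^H\big)\ge r^Ce^{-CN^2}.
\]
\end{lemma}

\begin{lemma}\label{L6}
Let $d\ge2$ and $\kappa>1$. There are $A^0,A^1$ satisfying \eqref{ell} and entire $A^i$-harmonic functions $h^i$ such that
\[
E(\nabla h^i;B_R)=\|\nabla h^i\|_{B_R}\asymp R^{\beta_\kappa},
\]
for all $R>0$ if $i=0$ and for all $R\ge1$ if $i=1$. The map $A^0$ is smooth outside $\{p_1=p_2=0\}$. The map $A^1$ is smooth and $DA^1$ is Lipschitz.
\end{lemma}

\section{Proof of Theorem~\ref{T1}}

Existence and uniqueness were noted after \eqref{weq}. By \cite[Lemma 3]{OW}, $\langle\exp([\nabla v]_{\alpha'}^2/C)\rangle<\infty$ for every $\alpha'<\min\{H,1\}$. Fix such an $\alpha'>\alpha$ and put $N=[\nabla v]_{\alpha'}$.

If $\alpha\le\beta$, then either $\alpha<\beta(A)$, or $d=2$ and $\alpha=\beta_\kappa$. Lemma~\ref{L2} or Lemma~\ref{L3} then gives $[\nabla w]_\alpha\lesssim N$.

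If $\alpha>\beta$, the same lemmas give $[\nabla w]_\beta\lesssim N$. For uniformly continuous $DA$, Lemma~\ref{L4} applies with a deterministic $\delta$ and yields $[\nabla w]_\alpha\le C(1+N)^{\alpha/\beta}$. For continuous $DA$ it applies with a $\delta>0$ depending on $N$, and yields $[\nabla w]_\alpha<\infty$.

The time increments are treated as in \cite{OW}. Let $w_\rho$ be the spatial mollification of $w$ on scale $\rho$ with an even kernel. Then $|w-w_\rho|\lesssim[\nabla w]_\alpha\rho^{1+\alpha}$, while \eqref{weq} gives $|\partial_tw_\rho|\lesssim([\nabla w]_\alpha+[\nabla v]_\alpha)\rho^{\alpha-1}$. The choice $\rho=|t-t'|^{1/2}$ shows
\[
[\nabla u]_\alpha+[w]_{1+\alpha}\lesssim[\nabla w]_\alpha+[\nabla v]_\alpha.
\]
So the power appearing in \eqref{main} is at most $C(1+N^2)$, and \eqref{main} follows.\qed

\section{Proof of Theorem~\ref{T2}}

We have $E(\nabla u;P_r(z_0))\le(3r)^\alpha[\nabla u]_\alpha$. Hence, in the situation of Lemma~\ref{L5}, the condition $E(\nabla U;B_r)\ge2CNr^H$ implies
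\begin{align}\label{lower}
\Prob\Big([\nabla u]_\alpha\ge\tfrac12(3r)^{-\alpha}E(\nabla U;B_r)\Big)\ge r^Ce^{-CN^2}.
\end{align}

For a) take $A=A^1$, $U(x)=rh^1(x/r)$ and $G=0$. Then $E(\nabla U;B_r)\asymp1$, and we may take $N\asymp r^{-\beta_\kappa}$. Since $H>\beta_\kappa$, \eqref{lower} applies for all small $r$ and gives
\[
\Prob([\nabla u]_\alpha\ge cr^{-\alpha})\ge\exp(-Cr^{-2\beta_\kappa}).
\]

For b) take $A=A^0$, $U=h^0$, $G=0$ and $N\asymp1$. Now \eqref{lower} gives $\Prob([\nabla u]_\alpha\ge cr^{\beta_\kappa-\alpha})\ge cr^C$ for all small $r$.

\medskip

For c) let $\beta_n\downarrow\beta_*$ with $\beta_*<\beta_n<\alpha$. For each $n$ there is a nonlinearity for which \eqref{decay} fails with exponent $\beta_n$. Since $E(\cdot\,;B_\theta)\le\theta^{-d/2}E(\cdot\,;B_1)$, it fails at arbitrarily small radii. After translating and rescaling we obtain radii $r_n\to0$, maps $A_n$ satisfying \eqref{ell} with $A_n(0)=0$, and $A_n$-harmonic functions $h_n$ with
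\[
\|\nabla h_n\|_{B_1}=N_n:=r_n^{-H},\qquad E(\nabla h_n;B_{r_n})\ge N_nr_n^{\beta_n}.
\]
By local boundedness, $|\nabla h_n|\le R_n:=CN_n$ on $B_{1/2}$. We may assume $R_{n+1}>3R_n$. Choose $p_n$ with $|p_n|=4R_n$, so that the balls $B_{2R_n}(p_n)$ are disjoint. Put $\bar\kappa=\frac12(\kappa+\kappa^{-1})$ and $\pi_n(q)=\min\{|q|,2R_n-|q|\}\frac q{|q|}$, and define
\[
\tilde A(p)=\bar\kappa p+\begin{cases}(A_n-\bar\kappa\,\id)(\pi_n(p-p_n))&\text{if }p\in B_{2R_n}(p_n),\\0&\text{outside these balls.}\end{cases}
\]
The map $\pi_n$ is $1$-Lipschitz and vanishes on $\partial B_{2R_n}$, so $\tilde A$ satisfies \eqref{ell1}. Moreover $U_n=h_n+p_n\cdot x$ is $\tilde A$-harmonic in $B_{1/2}$.

Let $A$ be the mollification of $\tilde A$ on scale $1$. It is smooth, satisfies \eqref{ell}, has Lipschitz derivative, and $|A-\tilde A|\le\kappa=\kappa N_nr_n^H$. So Lemma~\ref{L5} applies to $U_n$ with $G=(\tilde A-A)(\nabla U_n)$, $r=r_n$ and $N\asymp N_n$. For large $n$, \eqref{lower} gives
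\[
\Prob\big([\nabla u]_\alpha\ge cr_n^{-(H+\alpha-\beta_n)}\big)\ge\exp(-Cr_n^{-2H}),
\]
which implies c).\qed

\section{Proof of Lemma~\ref{L1}}

Let $m=E(\nabla h;P_1)$. Apply Caccioppoli's inequality to the spatial difference quotients of $h$, after subtracting constants. This gives $\|\nabla^2h\|_{P_{3/4}}\lesssim m$, and hence $\|\partial_th\|_{P_{3/4}}\lesssim m$ by the equation. The backward difference quotients in time also solve linear uniformly parabolic equations. Local boundedness therefore yields
\[
|\partial_th|\lesssim m\quad\text{in }P_{1/2}.
\]

For almost all $t,t'\in(-r^2,0)$, the function $h(t)-h(t')$ is thus $O(mr^2)$ on $B_{2r}$ and solves there a linear elliptic equation with right hand side $O(m)$. By Caccioppoli's inequality, $\|\nabla h(t)-\nabla h(t')\|_{B_r}\lesssim mr$. Fix one such $t'$, and let $h_r$ be $A$-harmonic in $B_r$ with the boundary values of $h(t')$. Since $\nabla\cdot A(\nabla h(t'))=O(m)$, testing with $h(t')-h_r$ and using Poincar\'e's inequality gives $\|\nabla h(t')-\nabla h_r\|_{B_r}\lesssim mr$. This proves \eqref{freeze}.

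Now let $e(r)=E(\nabla h;P_r)$ and $\beta<\beta'<\beta(A)$. The rescaling $h_r(r\,\cdot)/r$ is again $A$-harmonic, so \eqref{decay} and \eqref{freeze} give
\[
e(\theta r)\lesssim\theta^{\beta'}e(r)+\theta^{-\frac{d+2}2}mr\qquad(r\le\tfrac14).
\]
For small $\theta$ this is \eqref{iter} with $B\lesssim m$, and the second claim follows.\qed

\section{Proof of Lemma~\ref{L2}}

Let $e(r)=E(\nabla w;P_r(z))=E(\nabla\tilde w;P_r(z))$ and $\beta<\beta'<\beta(A)$. We combine \eqref{local} and \eqref{replace}, with $\beta$ in the role of $\alpha$, and Lemma~\ref{L1}. This gives
\[
e(\theta r)\lesssim\theta^{\beta'}e(r)+\theta^{-\frac{d+2}2}[\nabla v]_\beta r^\beta\qquad(r\le1).
\]
For small $\theta$ this is \eqref{iter}. With \eqref{energy} we get $e(r)\lesssim[\nabla v]_\beta r^\beta$, and Campanato's criterion concludes.\qed

\section{Proof of Lemma~\ref{L3}}

Write $\beta=\beta_\kappa=\frac{3(1-\nu)}{3+\nu}$. Since $\beta<1$, we have $0<\nu<1$ and $\beta<1-\nu$. Iterating \eqref{decay} at the critical exponent would lose a constant at each step. We therefore use a monotone quantity.

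\medskip

\emph{Step 1: the flux of Huang and Zhu.} Let $f\in H^2_{loc}$ satisfy \eqref{dir}. Choosing $e$ to maximise the left hand side gives $|\bar\partial^2f|+(1-\nu)|\partial\bar\partial f|\le\nu|\partial^2f|$. In coordinates $x=e^{\tau+i\vartheta}$ it follows that
\begin{align}\label{Q}
|\bar\partial^2f-(1-\nu)e^{2i\vartheta}\partial\bar\partial f|^2-\nu^2|\partial^2f|^2\le0.
\end{align}
Write $f=e^{(1+\beta)\tau}V$ with $V=\sum_{m\in\Z}c_m(\tau)e^{im\vartheta}$. Acting on $e^{\lambda\tau+im\vartheta}$, the operators $4\partial^2$, $4\partial\bar\partial$ and $4\bar\partial^2$ produce the factors
\[
(\lambda+m)(\lambda+m-2),\qquad\lambda^2-m^2,\qquad(\lambda-m)(\lambda-m-2),
\]
lower $\lambda$ by $2$, and shift $m$ by $-2$, $0$ and $2$. Integrating \eqref{Q} in $\vartheta$ thus gives
\begin{align}\label{Qm}
\sum_m\Big(|\nu c_m''+p_1c_m'+p_0c_m|^2-|\nu c_m''+q_1c_m'+q_0c_m|^2\Big)\le0.
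\end{align}
Here $p_0,p_1$ are the value and the derivative at $\lambda=1+\beta$ of $(\lambda-m)(\nu(\lambda+m)-2m-2)$, and $q_0,q_1$ are those of $\nu(\lambda+m)(\lambda+m-2)$. The $m$-th summand equals $a_m|c_m'|^2+b_m|c_m|^2+\Phi_m'$, where
\begin{gather*}
a_m=p_1^2-q_1^2-2\nu(p_0-q_0),\qquad b_m=p_0^2-q_0^2,\\
\Phi_m=\nu(p_1-q_1)|c_m'|^2+2\nu(p_0-q_0)\operatorname{Re}(\bar c_mc_m')+(p_0p_1-q_0q_1)|c_m|^2.
\end{gather*}
Direct computation, using the value of $\beta$ in the second line, gives
\begin{align*}
p_1-q_1&=-2\big((1+\nu)m+1-\nu\big),\\
p_0-q_0&=(1-\nu)(m-2)(2m+1+\beta),\\
p_0+q_0&=2\big(m^2-(1-\nu)\beta m-(1+\beta)(1-\nu\beta)\big),\\
a_m&=4(1-\nu)(m+1)^2-4\nu\beta\big((1+\nu)m+1-\nu\big).
\end{align*}
For $m\le-1$ the last bracket is negative, and for $m\ge0$ it is at most $(m+1)^2$. Since $\nu\beta<1-\nu$, we get $a_m\asymp1+m^2$.

The convex polynomial $\frac12(p_0+q_0)$ equals $\nu\beta^2>0$ at $m=-1$. It is negative at $m=0$, equals $\beta(\nu\beta-2(1-\nu))<0$ at $m=1$, and equals $q_0>0$ at $m=2$. So it has the sign of $p_0-q_0$ at every integer $m\ne2$. Hence $b_2=0$, and $b_m\asymp1+m^4$ for $m\ne2$.

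Put $D=\sum_m(a_m|c_m'|^2+b_m|c_m|^2)$ and $\Phi=\sum_m\Phi_m$. As $V\in H^2_{loc}$, the second series converges in $W^{1,1}_{loc}$, and \eqref{Qm} reads
\begin{align}\label{mono}
\Phi'+D\le0.
\end{align}
The three coefficients of $\Phi_m$ are $O(1+|m|^j)$ for $j=1,2,3$ respectively, and $\Phi_2=-2(3+\nu)(\nu|c_2'|^2+q_0|c_2|^2)$. This has two consequences. First, there is $C_1=C_1(\kappa)$ with
\begin{align}\label{coer}
\Phi+C_1^{-1}|c_2|^2\le C_1D.
\end{align}
Second, for any two functions $V,\tilde V$ and any interval $I$, the Cauchy--Schwarz inequality gives
\begin{align}\label{cont}
\int_I|\Phi[V]-\Phi[\tilde V]|\,d\tau\lesssim\|V-\tilde V\|_{H^1(I\times S^1)}\|V+\tilde V\|_{H^2(I\times S^1)}.
\end{align}
It matters that only the $H^1$ norm of the difference enters.

\medskip

\emph{Step 2: a chain of $A$-harmonic functions.} Fix $\eps>0$ with $(1-\eps)\alpha-2\eps>\beta$. Then fix $\eta\in(0,\beta)$ with
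\[
\beta+2\eta\le(1-\eps)\alpha-2\eps,\qquad3\eta\le\eps(1-\beta),\qquad2\eta<C_1^{-1}.
\]
Lemma~\ref{L2} gives $[\nabla w]_{\beta-\eta}\lesssim[\nabla v]_\alpha$. Move the base point $z$ in \eqref{local} to the origin. Subtract $\nabla\tilde w(0)\cdot x$ from $\tilde w$, divide by $[\nabla v]_\alpha$, and transform $A$ accordingly. Then $A(0)=0$, and
\[
|g|\lesssim r^\alpha,\qquad|\nabla\tilde w|\lesssim r^{\beta-\eta}\qquad\text{on }P_r.
\]
By \eqref{energy} and Campanato's criterion, it suffices to show that $\|\nabla\tilde w\|_{P_r}\lesssim r^\beta$ for small $r$.

Let $R=r^{1-\eps}\ge4r$, and let $h$ be the $A$-caloric replacement of $\tilde w$ in $P_R$. By \eqref{replace} and the rescaled form of \eqref{freeze}, there is an $A$-harmonic $h_r$ on $B_r$ with
\[
\|\nabla\tilde w-\nabla h_r\|_{P_r}\lesssim(R/r)^2R^\alpha+(r/R)R^{\beta-\eta}\lesssim r^{\beta+2\eta}.
\]
For $j\ge j_0(\eps)$ let $r_j=e^{-j}$, and let $f_j$ be associated with $h_{2r_j}$ through \eqref{conj}. Then
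\begin{align}\label{chain}
\|\nabla f_j\|_{B_{2r_j}}\lesssim r_j^{\beta-\eta},\qquad\|\nabla f_j-\nabla f_{j-1}\|_{B_{2r_j}}\lesssim r_j^{\beta+2\eta}.
\end{align}
Choose the additive constants so that $f_j-f_{j-1}$ has mean zero on $B_{2r_j}$. By Poincar\'e's inequality, the means of $f_j$ over $B_{2r_j}$ converge at rate $r_j^{1+\beta-\eta}$, and we subtract their limit from all $f_j$. With the inequalities of Poincar\'e and Caccioppoli, \eqref{chain} now gives for $V_j=e^{-(1+\beta)\tau}f_j$
\begin{equation}\label{Vj}
\begin{aligned}
\|V_j\|_{H^2((-j-2,-j)\times S^1)}&\lesssim e^{\eta j},\\
\|V_j-V_{j-1}\|_{H^1((-j-1,-j)\times S^1)}&\lesssim e^{-2\eta j}.
\end{aligned}
\end{equation}

\medskip

\emph{Step 3: the flux along the chain.} By \eqref{cont} and \eqref{Vj} we can pick $\tau_j\in(-j-\frac12,-j)$ such that $|\Phi[V_{j_0}](\tau_{j_0})|\lesssim1$ and
\[
|\Phi[V_j]-\Phi[V_{j-1}]|(\tau_j)\lesssim e^{-\eta j}\qquad(j>j_0).
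\]
On $(\tau_{j+1},\tau_j)$, let $\Phi$, $D$ and $c_2$ be the quantities belonging to $V_j$. Put $\mathcal I(\tau)=\int_\tau^{\tau_{j_0}}D$. The jumps of $\Phi$ are summable, so \eqref{mono} gives $\Phi\ge\mathcal I-C_2$ for a constant $C_2$. With \eqref{coer} we obtain
\begin{align}\label{ode}
\mathcal I-C_2+C_1^{-1}|c_2|^2\le C_1D=-C_1\mathcal I'.
\end{align}
Hence $e^{\tau/C_1}(\mathcal I-C_2)$ is non-increasing. It tends to $0$ as $\tau\to-\infty$, because $\mathcal I\lesssim e^{2\eta|\tau|}$ by \eqref{Vj} and $2\eta<C_1^{-1}$. Therefore $\mathcal I\le C_2$.

Using \eqref{ode} once more, we find $\int_{\tau_{j+1}}^{\tau_j}(D+|c_2|^2)\lesssim1$. This bounds $V_j$ in $H^1((\tau_{j+1},\tau_j)\times S^1)$. Let $y_j$ be the unaveraged $L^2$ norm of $\nabla f_j$ on the disc of radius $e^{\tau_j}$. The bound just obtained and \eqref{chain} give $y_j\le y_{j+1}+Cr_j^{1+\beta}$ and $y_j\to0$. So $y_j\lesssim r_j^{1+\beta}$, and Step~2 yields $\|\nabla\tilde w\|_{P_{r_{j+1}}}\lesssim r_j^\beta$.\qed

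\section{Proof of Lemma~\ref{L4}}

Let $R=\frac13\min\{1,(\delta/N)^{1/\beta}\}$ and $r\le R$. On $P_r(z)$ the values of $\nabla\tilde w$ lie in a convex subset of $\{|p|\le dN\}$ of diameter at most $\delta$. If $\bar p$ denotes their mean, then
\[
|A(\nabla\tilde w)-A(\bar p)-DA(\bar p)(\nabla\tilde w-\bar p)|\le\eps|\nabla\tilde w-\bar p|.
\]
So \eqref{local} holds with the linear map $DA(\bar p)$ in place of $A$, and with a new $g$ satisfying $\|g\|_{P_r(z)}\lesssim\eps e(r)+Nr^\alpha$, where $e(r)=E(\nabla w;P_r(z))$. For constant coefficients the excess decays with exponent one. Thus \eqref{replace} gives
\[
e(\theta r)\le C(d,\kappa)\Big(\theta e(r)+\theta^{-\frac{d+2}2}\big(\eps e(r)+Nr^\alpha\big)\Big).
\]
Choosing first $\theta$ and then $\eps$, we obtain \eqref{iter} with exponent $\alpha$. Since $e(R)\lesssim NR^\beta$, it follows that $e(r)\lesssim NR^{\beta-\alpha}r^\alpha$ for $r\le R$. For $r\ge R$ the same bound follows from $e(r)\lesssim Nr^\beta$. Campanato's criterion gives $[\nabla w]_\alpha\lesssim NR^{\beta-\alpha}$, which is the claim.\qed

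\section{Proof of Lemma~\ref{L5}}

We may assume $A(0)=0$. Subtract the mean of $U$, cut it off outside $B_{1/4}$ and extend it periodically. Then $\|U\|_{H^1(\T^d)}\lesssim N$, and the equation for $U$ still holds in $B_{1/4}$. In this proof $|x|$ is the distance to $0$ in $\T^d$. We set $t_0=\ell_0^2$ and
\[
\ell(t)=(t_0+r^2-t)^{1/2}\in[r,2\ell_0]\qquad(0\le t\le t_0).
\]

\medskip

\emph{Step 1: the feedback.} Let $\zeta$ be a smooth cut-off for $B_1$ in $B_2$, and let $\phi_\rho$ be a smooth mollifier supported in $B_\rho$. The constants $\mu\ge1$ and $\delta\le1$ will be fixed in Step~2, after which we set $\ell_0=1/(32\mu)$. Let $y$ solve
\begin{gather*}
\partial_ty=\nabla\cdot\big(A(\nabla U+\nabla v+\nabla y)-\nabla v\big)+f,\qquad y(0)=-U,\\
f=-\mu\ell^{-2}\,\zeta\Big(\frac x{2\mu\ell}\Big)\,(y*\phi_{\delta\ell}).
\end{gather*}
This is a monotone equation with a bounded linear perturbation. It has a unique solution, which is adapted to the noise. The function $\tilde u=U+v+y$ solves \eqref{spde} on $[0,t_0]$ with $\xi+f$ in place of $\xi$.

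\medskip

\emph{Step 2: a weighted energy estimate.} Let $\psi=e^{-|x|/\ell}$ and $J(t)=\int\psi y^2$. We test the equation with $\psi y$. Let $\chi$ be a cut-off for $B_{1/8}$ in $B_{1/4}$. The equation for $U$ gives
\[
\int\nabla(\psi y)\cdot A(\nabla U)=\int\nabla((1-\chi)\psi y)\cdot A(\nabla U)-\int\nabla(\chi\psi y)\cdot G.
\]
Put $\Gamma=|\nabla v|+Nr^H+\mathbf 1_{|x|\ge1/8}|\nabla U|$. Since $|\nabla\psi|\le\psi/\ell$, monotonicity and Young's inequality show that the divergence term contributes at most
\[
-\frac1{2\kappa}\int\psi|\nabla y|^2+C_0\ell^{-2}J+C_0\int\psi\Gamma^2,\qquad C_0=C_0(d,\kappa).
\]
The weight $\psi$ varies by at most a factor $e$ over distances $\le\ell$. Hence $\int\psi|y-y*\phi_{\delta\ell}|^2\le e\delta^2\ell^2\int\psi|\nabla y|^2$, and
\[
\int\psi yf\le-\frac\mu{2\ell^2}\int_{|x|\le2\mu\ell}\psi y^2+\frac{e\mu\delta^2}2\int\psi|\nabla y|^2.
\]
Outside the controlled ball, the damping comes from the shrinking of the weight:
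\[
\frac12\int\partial_t\psi\,y^2=-\int\frac{|x|}{4\ell^3}\psi y^2\le-\frac\mu{2\ell^2}\int_{|x|>2\mu\ell}\psi y^2.
\]
Choose $\mu=2C_0+\frac{d+4}2$, and then $\delta$ with $e\mu\delta^2\le\frac1{2\kappa}$. Adding the three contributions and using $\ell'=-\frac1{2\ell}$, we obtain
\begin{align}\label{weighted}
(\ell^{-d-4}J)'+\frac{\ell^{-d-4}}{2\kappa}\int\psi|\nabla y|^2\le2C_0\,\ell^{-d-4}\int\psi\Gamma^2.
\end{align}

\medskip

\emph{Step 3: conditioning.} For times in $[0,1]$, the Fourier series of $v$ and $H<1$ give
\[
\langle|\nabla v(z)-\nabla v(z')|^2\rangle\lesssim\sum_k\hat K(k)\min\{1,|k|^2\varrho(z,z')^2\}\lesssim\varrho(z,z')^{2H}.
\]
The Gaussian vector $Z=\nabla v(z_0)$ is non-degenerate, so $\Prob(|Z|\le r)\gtrsim r^d$. By Gaussian regression, $\nabla v(z)=Y(z)+L(z)Z$, where $Y(z)$ is independent of $Z$, the matrix $L(z)$ is deterministic and bounded, and $\langle|Y(z)|^2\rangle\le\langle|\nabla v(z)-Z|^2\rangle$. Let $\langle\cdot\rangle'$ denote the expectation conditioned on $|Z|\le r$. Then $\langle|\nabla v(t,x)|^2\rangle'\lesssim(|x|+\ell)^{2H}$, and hence
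\[
\Big\langle\int\psi\Gamma^2\Big\rangle'\lesssim\ell^d(\ell^{2H}+N^2r^{2H})+N^2e^{-\frac1{8\ell}}.
\]
We integrate \eqref{weighted}, using $J(0)\lesssim N^2$ and $|dt|=2\ell\,|d\ell|$. The result is
\begin{align}\label{expected}
\Big\langle\ell^{-d-4}J(t)+\int_0^t\ell^{-d-4}\!\int\psi|\nabla y|^2\Big\rangle'\lesssim N^2+\ell^{2H-2}+N^2r^{2H}\ell^{-2}.
\end{align}
On $P_r(z_0)$ we have $\ell\asymp r$ and $\psi\asymp1$. So \eqref{expected} at $t=t_0$, together with the bound on $\nabla v$, gives
\begin{align}\label{close}
\big\langle\|\nabla\tilde u-\nabla U\|^2_{P_r(z_0)}\big\rangle'\lesssim N^2r^{2H}.
\end{align}

Next we estimate the cost of the control. For integers $n\ge0$, the definition of $f$ gives $\|f(t)\|_{H^n}^2\lesssim\ell^{-4-2n}J(t)$. By interpolation this extends to $n=s/2$. The lower bound on $\hat K$ then yields $\|K^{-1/2}f(t)\|_{L^2}^2\lesssim\ell^{-2H}\ell^{-d-4}J(t)$. With \eqref{expected},
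\begin{equation}\label{cost}
\begin{aligned}
\Big\langle\int_0^{t_0}\|K^{-1/2}f\|_{L^2}^2\,dt\Big\rangle'
&\lesssim\int_r^{2\ell_0}\big(N^2\ell^{1-2H}+\ell^{-1}+N^2r^{2H}\ell^{-1-2H}\big)\,d\ell\\
&\lesssim N^2+\log\tfrac1r.
\end{aligned}
\end{equation}

\medskip

\emph{Step 4: change of measure.} Let $T=C(N^2+\log\frac1r)$, and let $F$ be the event that
\[
\int_0^{t_0}\|K^{-1/2}f\|_{L^2}^2\,dt<T\quad\text{and}\quad\|\nabla\tilde u-\nabla U\|_{P_r(z_0)}\le CNr^H.
\]
For large $C$, Markov's inequality with \eqref{close} and \eqref{cost} gives $\Prob(F)\ge\frac12\Prob(|Z|\le r)\gtrsim r^d$.

Write $\xi=K^{1/2}\dot W$ with a cylindrical Wiener process $W$. Let $\hat f$ be the control $f$, switched off when its accumulated cost reaches $T$. Let $\hat u$ be the solution driven by $\xi+\hat f$; on $F$ it agrees with $\tilde u$. Put
\[
\mathcal E=\exp\Big(-\int_0^{t_0}(K^{-1/2}\hat f,dW)-\frac12\int_0^{t_0}\|K^{-1/2}\hat f\|_{L^2}^2\,dt\Big).
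\]
Since the cost of $\hat f$ is at most $T$, we have $\langle\mathcal E\rangle=1$ and $\langle\mathcal E^{-1}\rangle\le e^T$. By Girsanov's theorem and pathwise uniqueness, the law of $\hat u$ under $\mathcal E\,d\Prob$ is the law of $u$ under $\Prob$. By the Cauchy--Schwarz inequality,
\[
\Prob\big(\|\nabla u-\nabla U\|_{P_r(z_0)}\le CNr^H\big)\ge\langle\mathcal E\mathbf 1_F\rangle\ge\frac{\Prob(F)^2}{\langle\mathcal E^{-1}\rangle}\gtrsim r^{2d}e^{-T}.
\]
This is the claim.\qed

\section{Proof of Lemma~\ref{L6}}

It suffices to treat $d=2$. In higher dimensions we use $(A(p_1,p_2),p_3,\dots,p_d)$, which still satisfies \eqref{ell}, and $h(x_1,x_2)$.

For $i=0$ let $b(\rho)=\nu\rho/3$. For $i=1$ let $b(\rho)=\chi(\rho)\nu\rho/3$, where $\chi$ is smooth, equals $0$ on $[0,1]$ and $1$ on $[3,\infty)$, and satisfies $0\le\rho\chi'\le2$. In both cases $0\le b'\le\nu$ and $0\le3b\le\nu\rho$. Define
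\[
\mathcal H(\omega)=-b(|\omega|)\,\omega^3/|\omega|^3\qquad(\omega\in\mathbb C).
\]
The radial and angular derivatives of $\mathcal H$ are orthogonal, with moduli $b'$ and $3b/|\omega|$. So $\mathcal H$ is $\nu$-Lipschitz, and $\omega\mapsto\bar\omega+\mathcal H(\omega)$ is a bi-Lipschitz bijection of $\mathbb C$. We may therefore define $A$ by
\[
A(\bar\omega+\mathcal H(\omega))=\bar\omega-\mathcal H(\omega),
\]
and $A$ satisfies \eqref{ell2}. For $i=0$ it is smooth away from the origin. For $i=1$ it is smooth, and homogeneous of degree one outside a ball, so $DA$ is Lipschitz.

Let $W=W(r)$ solve
\[
rW'=\frac{W-3b(W)}{1+b'(W)},\qquad W(1)=1.
\]
For $i=0$ we get $W=r^{\beta_\kappa}$, because $\frac{1-\nu}{1+\nu/3}=\beta_\kappa$. For $i=1$ we get $W=r$ on $(0,1]$. Moreover $W$ increases to infinity, and $W=cr^{\beta_\kappa}$ once $W\ge3$.

Put $F=\frac r2(W+b(W))$. The differential equation says that $F'=W-b(W)$. Hence $f=F(r)e^{2i\vartheta}$ is of class $C^1$, and
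\[
\partial f=\tfrac12\Big(F'+\frac{2F}r\Big)e^{i\vartheta}=We^{i\vartheta},\qquad
\bar\partial f=\tfrac12\Big(F'-\frac{2F}r\Big)e^{3i\vartheta}=\mathcal H(\partial f).
\]
For $h=\operatorname{Re}f$ we have $\nabla h=\overline{\partial f}+\bar\partial f$. Thus $A(\nabla h)=\overline{\partial f}-\bar\partial f=-i\nabla\operatorname{Im}f$, which is divergence free. Finally, $\nabla h$ is odd and $|\nabla h|\asymp W$. This gives the stated size of $E(\nabla h;B_R)=\|\nabla h\|_{B_R}$.\qed

\end{document}
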